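\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newcommand{\R}{{\bf R}}
\newcommand{\C}{{\bf C}}
\newcommand{\rme}{{\rm e}}
\newcommand{\rmd}{\,{\rm d}}
\newcommand{\Dom}{{\rm Dom}}
\renewcommand{\Re}{{\rm Re}\,}
\renewcommand{\Im}{{\rm Im}\,}
\newcommand{\Proof}{\noindent\underbar{Proof}\hskip 0.1in}
\newcommand{\Note}{\medskip\noindent\underbar{Note}\hskip 0.1in}
\newcommand{\done}{\hfill$\square$\medskip}

\title{Semi-classical Pseudo-eigenfunctions\\ from One Linear System}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Davies's theorem on the existence of localized
pseudo-eigenfunctions for second order differential operators in the
semi-classical limit. The proof uses no asymptotic expansion: a Gaussian
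is multiplied by one polynomial, which is found by inverting one finite
matrix. The same method yields the boundary pseudo-eigenfunctions. We also
shorten the estimate behind the twisted FBI transform.
\end{abstract}

\section{Introduction}

A non-self-adjoint differential operator may have very accurate
approximate eigenfunctions at points far from its spectrum,
\cite{D99,DSZ,Tre,Zw}. In \cite{D} Davies parametrized these by points of
phase space and used them to diagonalize the operator approximately. The
abstract step, \cite[Theorem 1]{D}, is one application of Duhamel's
formula, and we do not claim to simplify it. The work lies in verifying
its hypothesis. This is done by \cite[Theorem 13]{D}, which we regard as
the main theorem of that paper. At each point of phase space where a
certain Poisson bracket is positive, it provides a localized
pseudo-eigenfunction whose error is smaller than any prescribed power of
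$h$. Our purpose is to prove it by more elementary means.

The usual proof is by the JWKB method, \cite{D99,D,KS}. One solves an
eikonal equation by choosing a branch of a square root, solves a hierarchy
of transport equations, and estimates the result by Laplace's method on an
interval where the phase has the correct sign. Zworski \cite{Zw} pointed
out that such theorems also follow from H\"ormander's work on
non-solvability \cite{Hor}, which rests on a construction of the same
kind; see also \cite{DSZ}. The proofs closest to ours are those of
Borthwick and Uribe \cite{BU}, for Toeplitz operators, and of Guillemin,
Uribe and Wang \cite[Theorem 4.7]{GUW}. They dispense with the eikonal
equation, but use a symbol calculus for Hermite or isotropic states and
remove the error one order at a time, by solving equations in Schwartz
space. Trefethen \cite{Tre} avoids expansions by counting dimensions of
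spaces of exact solutions. He obtains exponentially small errors, but
assumes that the relevant frequency is the only real root of the symbol
equation, which is false for Schr\"odinger operators.

We remove the error in a single step. After conjugation by a suitable
Gaussian, the operator has a non-degenerate limit on the length scale
$h^{1/3}$. By linear algebra there is a polynomial, with bounded
coefficients on that scale, for which the error has a zero of order $N$ at
the centre of the Gaussian. The Gaussian has the smaller width $h^{1/2}$,
so every order of vanishing gains a factor $h^{1/6}$. The only analysis
needed is Taylor's theorem and the finiteness of Gaussian moments.

Two ingredients are borrowed. The Gaussian is the standard leading
approximation, as in \cite[Lemma 14]{D}. The device of multiplying a wave
by a polynomial, so as to annihilate the first Taylor coefficients of the
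error, is used in numerical analysis for a fixed operator on a small mesh
element; see Imbert-G\'erard \cite{IG}. What we add, and have not seen
elsewhere, is that the gap between the two scales turns this device into a
complete proof.

The main theorem is proved in Section 2, which is self-contained.
Section 3 connects it with the approximate spectral theorem. The last two
sections are supplements, on boundary pseudo-eigenfunctions and on the
twisted FBI transform. For boundary problems in several dimensions, which
we do not treat, see \cite{D,Gal}.

\section{The Interior Pseudo-eigenfunctions}

Let $(Qf)(x)=xf(x)$ and $(Pf)(x)=-ihf'(x)$, where $h>0$, and let
$\|\cdot\|$ be the $L^2$ norm in the variable $x$. Given complex-valued
$a,b,c\in C^\infty(\R)$, we consider the operator and the symbol
\[
L_h=a(x)P^2+b(x)P+c(x),\qquad \sigma(u,\xi)=a(u)\xi^2+b(u)\xi+c(u).
\]
Using subscripts for partial derivatives of $\sigma$, let $\Omega$ be the
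set of $(u,\xi)\in\R^2$ at which
\[
\{\Re\sigma,\Im\sigma\}=\Im(\overline{\sigma_u}\,\sigma_\xi)>0 .
\]
Fix such a point. Then $\sigma_\xi\neq0$ there, and
$k=-i\sigma_u/\sigma_\xi$ has negative real part. By translating $x$ and
subtracting a constant from $c$ we arrange that $u=0$ and
$\sigma(0,\xi)=0$.

The Gaussian
\[
g(x)=h^{-1/4}\exp\{(i\xi x+kx^2/2)/h\}
\]
satisfies $Pg=\eta g$, where $\eta(x)=\xi-ikx$. The function
$\sigma(x,\eta(x))$ vanishes at $0$, and its derivative there is
$\sigma_u-ik\sigma_\xi=0$. It therefore equals $x^2\rho(x)$ with
$\rho\in C^\infty(\R)$. Putting $\mu=2a\eta+b$, we have
\[
g^{-1}L_h\,g=a(\eta+P)^2+b(\eta+P)+c=aP^2+\mu P+x^2\rho-hka .
\]
Now let $\tau=h^{1/3}$ and $x=\tau y$, so that $P=-i\tau^2\partial_y$. For
every smooth function $q$ we obtain
\begin{equation}\label{conj}
L_h\{g(x)q(y)\}=\tau^2g(x)(B_\tau q)(y),\qquad
B_\tau=-\tau^2a\,\partial_y^2-i\mu\,\partial_y+y^2\rho-\tau ka,
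\end{equation}
where $a,\mu,\rho$ are evaluated at $\tau y$. The coefficients of $B_\tau$
are smooth in $(y,\tau)$, including at $\tau=0$, and
\[
B_0=-i\mu(0)\,\partial_y+\rho(0)y^2,\qquad \mu(0)=\sigma_\xi(0,\xi)\neq0 .
\]

\begin{lemma}\label{poly}
Let $N\geq1$. For all small $\tau\geq0$ there is a polynomial $p_\tau$ of
degree at most $N$, with coefficients bounded independently of $\tau$,
such that $p_\tau(0)=1$ and $B_\tau p_\tau$ has a zero of order at least
$N$ at $y=0$.
\end{lemma}

\Proof The formula
\[
J_\tau p=\bigl(p(0),\,(B_\tau p)(0),\,(B_\tau p)'(0),\ldots,
(B_\tau p)^{(N-1)}(0)\bigr)
\]
defines a linear map from the polynomials of degree at most $N$ to
$\C^{N+1}$, depending smoothly on $\tau$. If $p\neq0$ and $p(0)=0$, then
$p$ has a zero of some exact order $j$ with $1\leq j\leq N$. The zero of
$B_0p$ then has exact order $j-1$, so $J_0p\neq0$. Thus $J_0$ is
injective, and it is invertible because the dimensions agree. Hence
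$J_\tau^{-1}$ exists and is uniformly bounded for small $\tau$. Take
$p_\tau=J_\tau^{-1}(1,0,\ldots,0)$. \done

The following is \cite[Theorem 13]{D}. The assumption made there that $a$
does not vanish is not needed.

\begin{theorem}\label{main}
Let $(u,\xi)\in\Omega$ and let $n$ be a positive integer. There are
functions $f=f_h\in C_c^\infty(\R)$ such that, as $h\to0$,
\begin{align}
\|f\|&\to(\pi/|\Re k|)^{1/4}>0,\label{e1}\\
\|Qf-uf\|&=O(h^{1/2}),\label{e2}\\
\|Pf-\xi f\|&=O(h^{1/2}),\label{e3}\\
\|L_hf-\sigma(u,\xi)f\|&=O(h^{n+2}).\label{e4}
\end{align}
\end{theorem}

\Proof We keep the normalization $u=0$, $\sigma(0,\xi)=0$. Take $N=6n+8$,
fix any $\chi\in C_c^\infty(\R)$ equal to $1$ near $0$, and for small
$h\leq1$ put
\[
q(y)=\chi(\tau y)p_\tau(y),\qquad f(x)=g(x)q(y).
\]
Both $q$ and $B_\tau q$ are linear combinations, with bounded
coefficients, of finitely many functions $y^j\phi(\tau y)$, where
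$0\leq j\leq N+2$ and $\phi\in C_c^\infty(\R)$ does not depend on $\tau$.
So they and each of their derivatives are bounded by a constant multiple
of $w(y)=(1+|y|)^{N+2}$, uniformly in $\tau$. Since $q=p_\tau$ near $0$,
Lemma~\ref{poly} and Taylor's theorem give
\begin{equation}\label{taylor}
|q-1|\leq C|y|\,w,\qquad |B_\tau q|\leq C|y|^Nw
\end{equation}
on $\R$. The substitution $x=h^{1/2}v$, under which $y=h^{1/6}v$, shows
that
\begin{equation}\label{moment}
\|y^jwg\|\leq h^{j/6}
\Bigl(\int_\R v^{2j}w(v)^2\rme^{(\Re k)v^2}\rmd v\Bigr)^{1/2}
=O(h^{j/6})
\end{equation}
for each $j\geq0$, and also that $\|g\|=(\pi/|\Re k|)^{1/4}$. From
(\ref{conj}), (\ref{taylor}) and (\ref{moment}) we read off
\begin{align*}
\|f-g\|&=\|(q-1)g\|=O(h^{1/6}),\\
\|Qf\|&=\tau\|yqg\|=O(h^{1/3+1/6}),\\
\|Pf-\xi f\|&=\|kQf+\tau^2q'g\|=O(h^{1/2})+O(h^{2/3}),\\
\|L_hf\|&=\tau^2\|(B_\tau q)g\|=O(h^{2/3+N/6})=O(h^{n+2}).
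\end{align*}
These four lines prove (\ref{e1})--(\ref{e4}). \done

\Note For a given $n$ this proof uses more derivatives of $a,b,c$ than the
JWKB method does. For the theorem as stated in \cite{D}, with $C^\infty$
coefficients, nothing is lost.

\section{The Connection with the Approximate Spectral Theorem}

The applications in \cite{D} use two further properties of the
pseudo-eigenfunctions: uniformity in $(u,\xi)$, and the Gaussian
approximation of \cite[Lemma 14]{D}. Our functions have both. Here $g$
denotes the Gaussian translated back to $u$.

\begin{corollary}\label{unif}
The functions of Theorem~\ref{main} satisfy $\|f-g\|=O(h^{1/2})$. This
estimate and (\ref{e1})--(\ref{e4}) are uniform on every compact
$K\subset\Omega$, and for small $h$ both $f$ and $L_hf$ are continuous
maps from $K$ to $L^2(\R)$.
\end{corollary}

\Proof The relation $B_0p_0=O(y^N)$ gives $p_0'=O(y^2)$. Since $p_\tau$ is
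smooth in $\tau$, both $q'(0)$ and $q''(0)$ are $O(\tau)$. Hence
$|q-1|\leq C(\tau|y|+|y|^3)w$, and the first statement follows from
(\ref{moment}).

We use the same $\chi$ at all points of $K$. The translated functions
$a,\mu,\rho$ are jointly smooth in $(x,u,\xi)$; for $\rho$ this follows
from the integral form of Taylor's remainder. By compactness
$J_\tau^{-1}$ exists and is continuous on $[0,\tau_0]\times K$ for some
$\tau_0>0$, and $\Re k$ is bounded away from $0$ on $K$. All the constants
above are therefore uniform, and the continuity is clear from the formula
for $f$. \done

For completeness we recall \cite[Theorem 1]{D}, with Davies's own proof.
Let $A$ generate a strongly continuous semigroup on a Hilbert space, with
$\|T_t\|\leq M\rme^{\gamma t}$. Let $\Lambda$ act on an $L^p$ space,
$1\leq p<\infty$, as multiplication by a function whose real part is at
most $\gamma$. Let $E$ be bounded, map $\Dom(\Lambda)$ into $\Dom(A)$, and
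satisfy $\|AE-E\Lambda\|\leq\varepsilon$. Differentiating
$T_{t-s}E\rme^{\Lambda s}\phi$ in $s$ gives
\[
T_tE\phi-E\rme^{\Lambda t}\phi
=\int_0^tT_{t-s}(AE-E\Lambda)\rme^{\Lambda s}\phi\rmd s
\]
for $\phi$ in the dense subspace $\Dom(\Lambda)$, whence
\begin{equation}\label{duhamel}
\|T_tE-E\rme^{\Lambda t}\|\leq\varepsilon tM\rme^{\gamma t}
\qquad(t\geq0).
\end{equation}

\begin{corollary}
Suppose that the generator $A$ acts in $L^2(\R)$ and extends
$L_h|_{C_c^\infty}$, and that $\Re\sigma\leq\gamma$ on the compact set
$K\subset\Omega$. Let $\Lambda$ be multiplication by $\sigma$ on $L^1(K)$,
let $e_\omega=f/\|f\|$ be the normalized pseudo-eigenfunction at
$\omega\in K$, and put $E\phi=\int_K\phi(\omega)e_\omega\rmd\omega$. Then
(\ref{duhamel}) holds for small $h$ with $\varepsilon=O(h^{n+2})$.
\end{corollary}

\Proof Both $\phi(\omega)e_\omega$ and $\phi(\omega)Ae_\omega$ are Bochner
integrable, so the closed operator $A$ may be taken under the integral.
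Therefore
$\|AE-E\Lambda\|\leq\sup_K\|L_he_\omega-\sigma(\omega)e_\omega\|$, which
is $O(h^{n+2})$ by Corollary~\ref{unif}. \done

\section{The Boundary Pseudo-eigenfunctions}

Now suppose that $a,b,c\in C^\infty[0,\ell]$ and $a(0)\neq0$, and take
norms in $L^2(0,\ell)$. The next result is \cite[Theorem 21]{D}. Our proof
includes the case of a double root, at which the square root in the JWKB
phase degenerates.

\begin{theorem}\label{bdry}
Let $\Im\xi>0$ and let $n$ be a positive integer. There are functions
$f=f_h\in C^\infty[0,\ell]$, vanishing near $\ell$, such that
$\|f\|\to(2\,\Im\xi)^{-1/2}$ as $h\to0$ and
\[
\|Qf\|=O(h),\qquad\|Pf-\xi f\|=O(h),\qquad
\|L_hf-\sigma(0,\xi)f\|=O(h^{n+2}).
\]
\end{theorem}

\Proof We may assume that $\sigma(0,\xi)=0$. This time put
$g(x)=h^{-1/2}\rme^{i\xi x/h}$, $\sigma(x,\xi)=x\rho(x)$ and
$\mu=2a\xi+b$. Let $r=1$ if $\mu(0)\neq0$. Otherwise let $r=2$ and write
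$\mu(x)=x\nu(x)$. With $h=\tau^{r+1}$ and $x=\tau^ry$ we have
$P=-i\tau\partial_y$ and $L_h(gq)=\tau^rgB_\tau q$, where
\[
B_\tau=\begin{cases}
-\tau a\,\partial_y^2-i\mu\,\partial_y+y\rho&\text{if }r=1,\\
-a\,\partial_y^2-i\tau y\nu\,\partial_y+y\rho&\text{if }r=2,
\end{cases}
\]
and $a,\mu,\nu,\rho$ are evaluated at $\tau^ry$.

The operator $B_0$ turns a zero of exact order $j\geq r$ at $0$ into one
of exact order $j-r$. For a polynomial of degree less than $N+r$, the
conditions $p_\tau=1+O(y^r)$ and $B_\tau p_\tau=O(y^N)$ therefore form a
square linear system which is invertible at $\tau=0$. As in
Lemma~\ref{poly}, it has a bounded solution for small $\tau$. The equation
$(B_\tau p_\tau)(0)=0$ shows that $p_\tau'(0)=O(\tau)$ if $r=1$, and that
$p_\tau''(0)=0$ if $r=2$.

Take $N=3(n+2)$, $q(y)=\chi(\tau^ry)p_\tau(y)$ and $f=gq$, where $\chi$ is
smooth, equals $1$ near $0$ and vanishes near $\ell$. The argument for
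(\ref{taylor}) is unchanged, and also gives $|q'|\leq C(\tau^r+y^r)w$. The
substitution $x=hv$, $y=\tau v$ gives $\|y^jwg\|=O(\tau^j)$ and
$\|g\|^2\to(2\,\Im\xi)^{-1}$. We conclude that
\begin{gather*}
\|f-g\|=O(\tau),\qquad \|Qf\|=\tau^r\|yqg\|=O(h),\\
\|Pf-\xi f\|=\tau\|q'g\|=O(h),\qquad
\|L_hf\|=O(\tau^{r+N})=O(h^{n+2}),
\end{gather*}
as required. \done

A boundary condition is imposed by combining two such functions, as in
\cite[Theorem 22]{D}. Let $\Gamma f=\alpha hf'(0)+\beta f(0)$, where
$\alpha,\beta\in\C$ are not both zero.

\begin{corollary}
Suppose that $\sigma(0,\xi)=z$ has distinct roots $\xi_1,\xi_2$ with
positive imaginary parts, and let $f_1,f_2$ be the corresponding functions
constructed in Theorem~\ref{bdry}. Then
$f=h^{1/2}\{(\Gamma f_2)f_1-(\Gamma f_1)f_2\}$ satisfies $\Gamma f=0$ and
$\|L_hf-zf\|/\|f\|=O(h^{n+2})$.
\end{corollary}

\Proof Clearly $\Gamma f=0$. The numbers $h^{1/2}\Gamma f_j$ converge to
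$i\alpha\xi_j+\beta$, and these limits are not both zero. Hence $\|f\|$
converges to the norm in $L^2(0,\infty)$ of a non-trivial linear
combination of $\rme^{i\xi_1v}$ and $\rme^{i\xi_2v}$, which is positive.
Theorem~\ref{bdry} bounds the numerator. \done

\section{The Twisted FBI Transform}

This section is independent of the others. Let $\lambda=\Re\kappa>0$. For
$\xi>0$ let $e_{h,\xi}$ be the function
$\exp\{i\xi x/h-x^2/(2h\kappa\xi)\}$ divided by its norm in $L^2(\R)$. The
transform introduced in \cite{D} is defined on
$C_c(\R\times(0,\infty))$ by
\[
(\tilde E_h\phi)(x)=h^{-1/2}\int_0^\infty\!\!\int_\R
\phi(u,\xi)\,e_{h,\xi}(x-u)\rmd u\rmd\xi .
\]
We recover \cite[Theorems 17 and 18]{D} with explicit constants. The
reduction to a Fourier multiplier is Davies's. We replace his piecewise
estimation of the multiplier by a comparison with two Gaussians.

\begin{theorem}
As an operator between $L^2$ spaces, $\tilde E_h$ satisfies
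$\|\tilde E_h\|^2\leq10\pi/3$ for all $h>0$. Moreover
$\|\tilde E_h^*f\|^2\to(2\pi/3)\|f\|^2$ as $h\to0$, for every
$f\in L^2(\R)$.
\end{theorem}

\Proof The unitary Fourier transform of $e_{h,\xi}$ satisfies
\[
|\hat e_{h,\xi}(s)|^2=(\lambda h\xi/\pi)^{1/2}
\exp\{-\lambda h\xi(s-\xi/h)^2\}.
\]
Plancherel's theorem in $u$, followed by the substitution
$v=h^{-1/2}\xi^{3/2}$, gives
\[
\|\tilde E_h^*f\|^2
=\frac{2\pi}{h}\int_0^\infty\!\!\int_\R
|\hat f(s)\hat e_{h,\xi}(s)|^2\rmd s\rmd\xi
=\int_\R m(h^{2/3}s)|\hat f(s)|^2\rmd s,
\]
where
\[
m(\theta)=\frac43(\pi\lambda)^{1/2}
\int_0^\infty\exp\{-\lambda(v-\theta v^{1/3})^2\}\rmd v .
\]
If $\theta\leq0$ then $m(\theta)\leq m(0)=2\pi/3$. Otherwise write
$\theta=d^2$ and $v=r^3$ with $d,r>0$. If $2r^2\leq d^2$ then
$|r^3-d^2r|\geq r^3$. If $2r^2>d^2$ then $r^2+rd\geq d^2$, so
\[
|r^3-d^2r|=|r-d|(r^2+rd)\geq\tfrac12|r^3-d^3| .
\]
The integrand is therefore at most
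$\rme^{-\lambda v^2}+\rme^{-\lambda(v-d^3)^2/4}$, and
$m(\theta)\leq\frac43\pi(\frac12+2)=10\pi/3$. By dominated convergence $m$
is continuous at $0$, and a second application of dominated convergence
gives the stated limit. \done

\begin{thebibliography}{99}

\bibitem{BU} Borthwick D, Uribe A: On the pseudospectra of
Berezin-Toeplitz operators. Methods Appl. Anal. 10 (2003) 31-65.
arXiv:math/0304182.

\bibitem{D99} Davies E B: Semi-classical states for non-self-adjoint
Schr\"odinger operators. Commun. Math. Phys. 200 (1999) 35-41.

\bibitem{D} Davies E B: Semi-classical analysis and pseudospectra.
arXiv:math/0402172, 2004. Results are cited by their numbers in this
version.

\bibitem{DSZ} Dencker N, Sj\"ostrand J, Zworski M: Pseudospectra of
semiclassical (pseudo-)differential operators. Comm. Pure Appl. Math. 57
(2004) 384-415.

\bibitem{Gal} Galkowski J: Pseudospectra of semiclassical boundary value
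problems. arXiv:1211.3366, 2012.

\bibitem{GUW} Guillemin V, Uribe A, Wang Z: Semiclassical states
associated to isotropic submanifolds of phase space. arXiv:1511.01241,
2015.

\bibitem{Hor} H\"ormander L: Differential equations without solutions.
Math. Ann. 140 (1960) 169-173.

\bibitem{IG} Imbert-G\'erard L-M: Amplitude-based generalized plane waves:
new quasi-Trefftz functions for scalar equations in 2D. arXiv:2009.05306,
2020.

\bibitem{KS} Krej\v{c}i\v{r}\'{\i}k D, Siegl P: Pseudomodes for
Schr\"odinger operators with complex potentials. J. Funct. Anal. 276
(2019) 2856-2900. arXiv:1705.01894.

\bibitem{Tre} Trefethen L N: Wave packet pseudomodes of variable
coefficient differential operators. Proc. Roy. Soc. A 461 (2005)
3099-3122.

\bibitem{Zw} Zworski M: A remark on a paper of E B Davies. Proc. Amer.
Math. Soc. 129 (2001) 2955-2957.

\end{thebibliography}
\end{document}
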